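\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\heading}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection.\ #1}\end{center}\nopagebreak}
\newcommand{\subheading}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\done}{\hfill $\Box$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cc}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A uniform bound for the movable poles of the Schlesinger equations}

We show in this paper that the orders of the movable poles of the Schlesinger
equations are bounded in terms of the size of the matrices alone. The equations
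in question,
\begin{equation}
\label{schles}
dB_i=-\sum_{j\neq i}[B_i,B_j]\,\frac{d(t_i-t_j)}{t_i-t_j},
\qquad i=1,\ldots ,n,
\end{equation}
govern the isomonodromic deformations of a Fuchsian system $\Phi '=B(z)\Phi$,
where $B(z)=\sum B_i/(z-t_i)$ and the $B_i$ are $p\times p$ matrices. By the
theorem of Miwa \cite{Miwa} and Malgrange \cite{Malgrange}, a local solution
continues meromorphically to the universal cover $T$ of the space of $n$-tuples
of distinct points of $\cc$. Its poles lie on a divisor $\Theta\subset T$ which
depends on the solution. This is the divisor of zeros of the holomorphic
function $\tau$ defined, up to a constant factor, by
\begin{equation}
\label{taudef}
d\log \tau =\sum_{i<j}\tr (B_iB_j)\,\frac{d(t_i-t_j)}{t_i-t_j}.
\end{equation}
The theorem of Miwa and Malgrange leaves open how large the orders of these
zeros and poles can be. Our main result is the following.

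\medskip\noindent
{\bf Theorem A.} {\em For each $p$ there is a number $M(p)$ with the following
property. For any $n$, any $p\times p$ solution of (\ref{schles}) and any
irreducible component $Z$ of $\Theta$, the function $\tau$ vanishes along $Z$
to order at most $M(p)$, and the $B_i$ have poles along $Z$ of order at most
$2M(p)$.}
\medskip

Nothing is assumed about the monodromy or the exponents: reducible and resonant
systems are allowed. The dependence on $p$, on the other hand, cannot be
removed.

\medskip\noindent
{\bf Theorem B.} {\em One can take $M(2)=1$. For each $p\geq 2$ there is a
solution with $n=3$ for which $B_1$ has a pole of order $p$, and there is one
for which $\tau$ has a zero of order $(p^3-p)/6$.}
\medskip

Thus the bounds are optimal for $p=2$. For $p\geq 3$ the proof of Theorem A
gives the existence of $M(p)$ but no explicit value. There are also versions of
the theorem for subsets of $T$ of higher codimension (Theorem \ref{codim}), and
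for theta divisors of isomonodromic families on curves of any genus (Theorem
\ref{genus}).

The problem of estimating the orders of movable poles was taken up by Bolibruch
\cite{Bol1} \cite{Bol2}, and pursued by Gontsov and Vyugin \cite{Gontsov}
\cite{GV}. The upper bounds known to me from this work concern the case $p=2$.
In general they grow with $n$, and they depend on hypotheses about the
monodromy. For fixed $n$ one can also think of the multiplicity estimates for
trajectories of polynomial vector fields \cite{Gabrielov}. These depend on the
dimension of the phase space, which here is of the order of $np^2$.

To get rid of $n$, we describe a system by its Taylor expansion at a
nonsingular point instead of by its residues. All systems, with any number of
poles, then become points of one infinite-dimensional affine space, on which
the deformations act by universal formulas. The ring of functions on this space
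is not noetherian. However, the multiplicity of $\tau$ does not change when all
the poles are translated together. The loci of high multiplicity are therefore
defined by {\em differential} ideals, and the basis theorem of Ritt and
Raudenbush applies to them.

Several of the ingredients are borrowed. The device of modifying a bundle at
one point so as to make it trivial is the one used by Bolibruch to study
$\Theta$. The vector fields we use come from the action of the Witt algebra on
moduli of pointed curves \cite{BS}; for the Schlesinger equations they appear
in \cite{KS}. The estimate of \S 2 is a form of the second fundamental form
argument of Heu \cite{Heu}, Biswas--Heu--Hurtubise \cite{BHH} and
Landesman--Litt \cite{LL}. The general plan of deducing a uniform bound from a
noetherian property in infinitely many variables is familiar in commutative
algebra, see for example \cite{Draisma}.

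The sections are arranged as follows.

{\em \S 1---Logarithmic families:} the geometric setting, the divisor $\Theta$
with its multiplicities, and its relation with $\tau$ and with the poles of the
$B_i$.

{\em \S 2---The splitting type:} in a given codimension, only finitely many
bundles on $\pp^1$ can occur generically.

{\em \S 3---Universal coordinates:} the Taylor coefficients at a nonsingular
point, and the derivations which act on them.

{\em \S 4---The bound:} proof of Theorem A.

{\em \S 5---Rank two, and examples:} proof of Theorem B.

{\em \S 6---Curves of higher genus:} reduction to $\pp^1$ by a direct image.

\medskip
{\em Notations:} manifolds and bundles are complex analytic. We write
$\partial_i$ for $\partial/\partial t_i$, and a prime for $\partial/\partial z$.
A frame of a bundle is written as a row, so that matrices act on it from the
right. The multiplicity $\mult_t\Theta$ is the order of vanishing at $t$ of a
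local equation of $\Theta$. For an irreducible analytic subset $Z$ we put
$\mult_Z\Theta=\min_{t\in Z}\mult_t\Theta$. When $Z$ is a hypersurface this is
its coefficient in $\Theta$.

\heading{Logarithmic families}

Let $T$ be a connected complex manifold with a local biholomorphism
$(t_1,\ldots ,t_n)$ to the space of $n$-tuples of distinct points of $\cc$. Let
$\pi :T\times\pp^1\rightarrow T$ be the projection, and let
$D\subset T\times \pp^1$ be the union of the divisors $z=t_i$ and $z=\infty$. A
{\em logarithmic family of rank $p$} is a vector bundle $E$ of rank $p$ on
$T\times\pp^1$, with a flat connection $\nabla$ having logarithmic poles along
$D$, such that $E_t:=E|_{\{t\}\times \pp^1}$ is trivial for at least one $t$.
Note that covariant differentiation along a holomorphic vector field tangent to
$D$ takes holomorphic sections of $E$ to holomorphic sections.

\begin{theorem}
\label{malgrange}
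{\rm (\cite{Malgrange}, see also \cite{Sabbah} Chapter VI)}
Suppose given a germ of solution of (\ref{schles}) at a point $t^0$ of the
universal cover $T$. There is a logarithmic family $(E,\nabla)$ over $T$, with
$E_{t^0}$ trivial, and a holomorphic frame of $E$ along $T\times\{\infty\}$,
such that the following holds. Over the open set where $E_t$ is trivial, let
$\Sigma$ be the basis of sections of $E$ which extends this frame. In this
basis
$$
\nabla =d-\sum_i B_i\,\frac{d(z-t_i)}{z-t_i},
$$
where the $B_i$ are the analytic continuation of the given solution.
\end{theorem}

\subheading{The divisor}

In a logarithmic family we have $\chi (E_t(-1))=0$. Locally on $T$, the complex
$R\pi_*E(-1)$ is therefore represented by a square matrix of holomorphic
functions. Its determinant $\delta$ is well defined up to a unit, and it
vanishes exactly where $E_t$ is not trivial. Since $T$ is connected, $\delta$
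does not vanish identically on any open set. We let $\Theta$ be the divisor of
$\delta$. Lemma \ref{tau} will show that this agrees with the notation of the
introduction.

\begin{lemma}
\label{poles}
In the situation of Theorem \ref{malgrange}, the matrices $\delta^2B_i$ are
holomorphic.
\end{lemma}
{\em Proof:}
By Cramer's rule $\delta$ annihilates the last term of the exact sequence
$$
\pi_*E\rightarrow E|_{T\times\{\infty\}}\rightarrow R^1\pi_*E(-1).
$$
Hence $\delta\Sigma$ is holomorphic. By relative duality, $R\pi_*E^*(-1)$ is
represented by the transposed matrix. The dual basis $\Sigma^*$ extends the
dual frame at infinity, so $\delta\Sigma^*$ is holomorphic for the same reason.
The residue of $\nabla$ along $z=t_i$ is a holomorphic endomorphism of $E$
restricted to that divisor. Up to sign, the entries of $B_i$ are obtained by
pairing it with $\Sigma$ and $\Sigma^*$.
\done

\subheading{Some vector fields}

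Suppose that the $t_i$ do not vanish on an open set $U\subset T$. Near a given
point this can be arranged by adding the same constant to $z$ and to all the
$t_i$; any nonsingular point of the fiber can be made the origin in this way.
For $j\geq 1$ put
$$
v_j=z^{1-j}\frac{\partial}{\partial z},\qquad
\xi_j=\sum_{i=1}^n t_i^{1-j}\,\partial_i .
$$
The vector field $v_j+\xi_j$ is holomorphic on $U\times (\pp^1-\{0\})$ and
tangent to $D$, including the component at infinity. The fields
$\xi_1,\ldots ,\xi_n$ form a frame of the tangent bundle of $U$, because their
matrix is a Vandermonde matrix in the $t_i^{-1}$.

\begin{lemma}
\label{translation}
The function $t\mapsto \mult_t\Theta$ is constant along the trajectories of
$\xi_1$.
\end{lemma}
{\em Proof:}
The field $v_1+\xi_1$ has no pole at $z=0$. Its local flow translates $z$ and
the $t_i$ by the same constant, and lifts to $E$ by means of $\nabla$. It
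therefore preserves the divisor $\Theta$.
\done

The next statement is known \cite{Malgrange} \cite{Palmer} \cite{Bol2}. We
include a proof because we need the multiplicities, with no condition on the
exponents.

\begin{lemma}
\label{tau}
Locally on $T$, the quotient $\tau/\delta$ is holomorphic and invertible.
\end{lemma}
{\em Proof:}
Write $\equiv$ for equality modulo functions holomorphic across $\Theta$. It
suffices to show that $\xi_j\log\delta\equiv\xi_j\log\tau$ for each $j$. Use a
flat frame near $z=0$ to expand sections of $E$ in Laurent series. Let $V_N$ be
the direct image of the sheaf of sections of $E$ with a pole of order at most
$N$ along $z=0$. Take $N\geq j$ large enough that the corresponding $R^1\pi_*$
vanishes. Then $V_N$ is locally free, and we may take for $\delta$ the
determinant, in a holomorphic frame of $V_N$, of the map sending a section to
its coefficients of $z^{-N},\ldots ,z^0$.

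Away from $\Theta$ there is, for each $m\geq 0$, a unique $p$-tuple $\sigma_m$
of sections of $V_m$ with expansion
$$
\sigma_m=z^{-m}+\sum_{l\geq 1}w_{lm}z^l ,
$$
the $w_{lm}$ being matrices. The operator $\Lambda=\nabla_{v_j+\xi_j}$ maps
$V_N$ to $V_{N+j}$. Comparing the terms of degree $\leq 0$ gives
$$
\Lambda\sigma_m=-m\,\sigma_{m+j}+\sum_{l=1}^{j} l\,\sigma_{j-l}\,w_{lm}.
$$
For $N<m\leq N+j$ choose a $p$-tuple $\eta_m$ of sections of $V_{N+j}$,
holomorphic across $\Theta$, with expansion $z^{-m}+O(z^{-N})$. Let
$\rho :V_{N+j}\rightarrow V_N$ be the projection which kills them. For these
$m$ we have $\rho\sigma_m=\sigma_m-\eta_m$, whose coordinates in the frame
$\sigma_0,\ldots ,\sigma_N$ are holomorphic across $\Theta$. Now $\rho\Lambda$
is a holomorphic covariant derivative on $V_N$ in the direction $\xi_j$, so the
trace of its matrix in this frame is $\equiv -\xi_j\log\delta$. Therefore
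$$
\xi_j\log\delta\equiv -\sum_{l=1}^j l\,\tr w_{l,j-l}.
$$

Let $X(z)$ be the expansion of $\sigma_0$. Then $\sigma_m$ is $X$ times the
part of degree $\leq 0$ of $X^{-1}z^{-m}$, whence
$$
\sum_{l,m}w_{lm}z^lx^m=\frac{z}{z-x}\left( X(z)X(x)^{-1}-1\right) .
$$
Applying $z\,\partial/\partial z$ and setting $x=z$ gives
$zX'X^{-1}+\frac12 z^2X''X^{-1}$. The matrix $X'X^{-1}$ is conjugate to
$-B(z)$, and $\tr B(z)$ is holomorphic across $\Theta$. Since
$X''X^{-1}=(X'X^{-1})'+(X'X^{-1})^2$, we obtain
\begin{align*}
\xi_j\log\delta&\equiv -\Res_{z=0}\tfrac12 z^{1-j}\tr B(z)^2\,dz
=\sum_i\Res_{z=t_i}\tfrac12 z^{1-j}\tr B(z)^2\,dz\\
&\equiv\sum_i t_i^{1-j}\sum_{k\neq i}\frac{\tr (B_iB_k)}{t_i-t_k}
=\xi_j\log\tau .
\end{align*}
Here there is no residue at infinity because $j\geq 1$, and the terms involving
$\tr B_i^2$ are holomorphic.
\done

By Lemmas \ref{poles} and \ref{tau}, Theorem A comes down to bounding the
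multiplicities of $\Theta$ in logarithmic families.

\heading{The splitting type}

The {\em type} of $E_t$ is the diagonal matrix $K$ whose entries
$k_1\geq\cdots\geq k_p$ are given by $E_t\cong\bigoplus\Oo (k_a)$. Its trace is
zero. Bolibruch's classical bound on the differences $k_a-k_{a+1}$, for an
irreducible connection, is linear in $n$. In a fixed codimension one can do
better. We start with a substitute for irreducibility.

\begin{lemma}
\label{invariant}
In a logarithmic family, no fiber $E_{t^0}$ has a subbundle of positive degree
which is preserved by the connection along the fiber.
\end{lemma}
{\em Proof:}
Let $F$ be a subbundle preserved by the connection, and let $U$ be a small
polydisc around $t^0$. The complement of $D$ in $U\times\pp^1$ retracts to its
fiber over $t^0$, so $F$ extends to a flat subbundle on this complement. Near a
component of $D$ use the coordinates $(t,x)$, with $x=z-t_i$ or $x=1/z$. The
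fields $\partial/\partial t_j$ at constant $x$ commute and are tangent to $D$.
Parallel transport along them identifies $(E,\nabla)$ with the pullback of its
restriction to the $x$-disc over $t^0$. Thus $F$ extends to a subbundle of $E$
on all of $U\times\pp^1$. Its degree on the fibers is constant, and $E_t$ is
trivial for general $t\in U$, so this degree is at most $0$.
\done

\begin{proposition}
\label{gaps}
Let $Z\subset T$ be an irreducible analytic subset of codimension $c$. There is
a point $t^0\in Z$ at which $k_a-k_{a+1}\leq c+1$ for all $a$.
\end{proposition}
{\em Proof:}
By semicontinuity we can choose a smooth point $t^0$ of $Z$ near which the type
is constant along $Z$. Replace $Z$ by a neighborhood of this point. Suppose
that $k_r-k_{r+1}\geq c+2$. Since the type is constant, the direct image of
$E(-k_r)|_{Z\times\pp^1}$ is locally free and commutes with base change. Its
sections generate, after untwisting, a subbundle $F\subset E|_{Z\times\pp^1}$
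with fibers $\bigoplus_{a\leq r}\Oo (k_a)$. Consider the second fundamental
form
$$
\beta :F\rightarrow (E/F)\otimes\Omega^1_{Z\times\pp^1}(\log D),
$$
which is $\Oo$-linear.

Take any nonsingular point of the fiber over $t^0$ as the origin. The $c+1$
fields $\xi_2,\ldots ,\xi_{c+2}$ have a nontrivial linear combination
$\xi=\sum\alpha_j\xi_j$ which is tangent to $Z$ at $t^0$. Put
$v=\sum\alpha_jv_j=f(z)\,\partial/\partial z$. The function $f$ has a pole at
$0$ of order between $1$ and $c+1$. We can evaluate $\beta$ on $v+\xi$ along
the fiber over $t^0$. The result is a section of ${\rm Hom}(F,E/F)$ which is
holomorphic on $\pp^1-\{0\}$, and near $0$ it is equal to
$$
f(z)\,\beta (\partial/\partial z)+\beta (\xi).
$$
Its pole has order at most $c+1$, while ${\rm Hom}(F,E/F)$ is a sum of line
bundles of degree at most $-c-2$. Hence it is zero. As $\beta(\xi)$ is
holomorphic at $0$ and $f$ is not, $\beta (\partial/\partial z)$ vanishes at
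$0$.

The origin was arbitrary, so $F_{t^0}$ is preserved by the connection. Its
degree is positive because $k_r>k_{r+1}$ and $\sum k_a=0$. This contradicts
Lemma \ref{invariant}.
\done

For given $p$ and $c$, only finitely many types satisfy these inequalities.

\heading{Universal coordinates}

Fix a type $K$ for the whole of this section. Suppose given a logarithmic
family, an open set $U\subset T$ on which the $t_i$ do not vanish, and a flat
frame $\varepsilon=(\varepsilon_1,\ldots ,\varepsilon_p)$ of $E$ near
$U\times\{0\}$. Let $E^K$ be the bundle on $U\times\pp^1$ which agrees with $E$
away from $z=0$, and which has the frame $\varepsilon z^K$ near $z=0$. We call
these data a {\em $K$-chart} if $E^K_t$ is trivial for every $t\in U$. We do
not require that $E_t$ have type $K$.

\begin{lemma}
\label{chart}
If $E_{t^0}$ has type $K$ and the $t_i$ do not vanish at $t^0$, then $t^0$ lies
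in a $K$-chart.
\end{lemma}
{\em Proof:}
Write $E_{t^0}=\bigoplus\Oo (k_a\cdot\infty)\,e_a$, and choose the flat frame
so that $\varepsilon_a=e_a$ at the point $(t^0,0)$. The bundle $E^K_{t^0}$ has
degree zero, and triviality is an open condition. So it suffices to show that a
section $\sigma$ of $E^K_{t^0}$ which vanishes at $0$ is zero.

We have $\sigma=\sum f_ae_a$, where $f_a$ is a Laurent polynomial with no terms
of degree greater than $k_a$. If $\sigma\neq 0$, let $\nu$ be the least of the
orders of the $f_a$ at $0$, and let $a$ be an index where it is attained. Then
$\nu\leq k_a$. The two frames agree at $0$, so the coefficient of
$\varepsilon_a$ in $\sigma$ also has order exactly $\nu$. But the hypothesis on
$\sigma$ says that this coefficient has order at least $k_a+1$.
\done

In a $K$-chart, $E^K$ has a unique basis $\Psi$ of sections over $U\times\pp^1$
whose expansion at the origin has the form
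$$
\Psi=\varepsilon\,z^K\,Y,\qquad Y=1+y_1(t)z+y_2(t)z^2+\cdots .
$$
Let $\Rr$ be the polynomial ring over $\cc$ in the entries of infinitely many
indeterminate $p\times p$ matrices $y_1,y_2,\ldots$. Every $K$-chart gives a
homomorphism $\Rr\rightarrow\Oo (U)$, which we write $f\mapsto f(y(t))$.

\subheading{The derivations}

Define matrices $b_m$ with entries in $\Rr$ by
$$
Y^{-1}(zY'+KY)=\sum_{m\geq 0}b_mz^m .
$$
In a chart this series is the matrix of $\nabla_{z\partial/\partial z}$ in the
basis $\Psi$. We have $b_0=K$, and for $m\geq 1$
\begin{equation}
\label{bm}
b_m=my_m+[K,y_m]+(\mbox{a polynomial in }y_1,\ldots ,y_{m-1}),
\end{equation}
the last term being zero when $m=1$. For $j\geq 1$ define a derivation $L_j$ of
$\Rr$ by the identity
\begin{equation}
\label{Lj}
L_jY=-Y\sum_{m\geq 1}b_{j+m}z^m .
\end{equation}
These formulas involve neither $n$ nor the monodromy.

\begin{lemma}
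\label{intertwine}
In every $K$-chart, $\xi_j\big(f(y(t))\big)=(L_jf)(y(t))$ for all $f\in\Rr$ and
all $j\geq 1$.
\end{lemma}
{\em Proof:}
Write $\nabla_{v_j+\xi_j}\Psi=\Psi A_j$. The vector field is tangent to $D$, so
$A_j$ is holomorphic on $U\times (\pp^1-\{0\})$. Computing in the flat frame
gives
$$
A_j=Y^{-1}\xi_jY+z^{-j}\sum_{m\geq 0} b_mz^m .
$$
Thus $A_j$ is a polynomial in $z^{-1}$, whereas $Y^{-1}\xi_jY$ involves only
positive powers of $z$. Taking the terms of positive degree yields
$Y^{-1}\xi_jY=-\sum_{m\geq 1}b_{j+m}z^m$. This proves the formula on the
generators of $\Rr$.
\done

\begin{lemma}
\label{fg}
The algebra $\Rr$ is generated by finitely many elements together with their
images under the powers of $L_1$.
\end{lemma}
{\em Proof:}
By (\ref{bm}) and (\ref{Lj}),
$$
L_1(y_m)_{ab}=-(m+1+k_a-k_b)(y_{m+1})_{ab}
+(\mbox{a polynomial in }y_1,\ldots ,y_m).
$$
For $m>k_1-k_p$ the numerical coefficient is not zero, and we can solve for
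$y_{m+1}$. So the entries of the $y_m$ with $m\leq k_1-k_p+1$ will do.
\done

\subheading{The equation of the divisor}

\begin{lemma}
\label{delta}
There is an element $\delta_K\in\Rr$ such that, in every $K$-chart,
$\delta_K(y(t))$ is an equation for $\Theta$.
\end{lemma}
{\em Proof:}
Put $N=\max (k_1,1)$. Realize $E(-1)$ as the sheaf of sections vanishing along
$z=0$, and let $G$ be the sheaf of sections of $E^K$ with a pole of order at
most $N-1$ there. Then $E(-1)\subset G$ and $R^1\pi_*G=0$, so $R\pi_*E(-1)$ is
represented by
$$
\pi_*G\rightarrow\pi_*\big(G/E(-1)\big).
$$
The source has the basis $z^{-m}\Psi_b$ with $0\leq m<N$. The target has the
basis $z^l\varepsilon_a$ with $k_a-N<l\leq 0$. Both have $Np$ elements. With the
conventions $y_0=1$ and $y_i=0$ for $i<0$, the entries of the matrix are the
$(y_{l+m-k_a})_{ab}$. Let $\delta_K$ be its determinant.
\done

\heading{The bound}

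We use the basis theorem of differential algebra in the following form.

\begin{theorem}
\label{ritt}
{\rm (Ritt--Raudenbush; see \cite{Kaplansky} Chapter VII)}
Let $R$ be a commutative $\cc$-algebra with a $\cc$-linear derivation $L$.
Suppose that $R$ is generated by finitely many elements and their images under
the powers of $L$. Then every increasing sequence of radical ideals stable
under $L$ is eventually constant.
\end{theorem}

\begin{theorem}
\label{local}
For each type $K$ there is a number $M_K$ such that, in any logarithmic family,
$\mult_t\Theta\leq M_K$ at every point $t$ where $E_t$ has type $K$.
\end{theorem}
{\em Proof:}
For $N\geq 1$, let $S_N$ be the set of all sequences of matrices
$y(t)=(y_1(t),y_2(t),\ldots)$ obtained from a $K$-chart and a point $t$ of that
chart with $\mult_t\Theta\geq N$. All logarithmic families of rank $p$ are
allowed here, for all values of $n$. By Lemma \ref{chart} it suffices to show
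that some $S_N$ is empty.

Let $J_N\subset\Rr$ be the ideal of polynomials which vanish on $S_N$. These
ideals are radical, and $J_N\subset J_{N+1}$. They are also stable under $L_1$.
Indeed, take $f\in J_N$, and a point $t$ of a chart with $\mult_t\Theta\geq N$.
By Lemma \ref{translation}, the function $f(y(\cdot))$ vanishes along the
trajectory of $\xi_1$ through $t$. By Lemma \ref{intertwine} its derivative in
this direction is $(L_1f)(y(t))$, which is therefore zero.

Lemma \ref{fg} and Theorem \ref{ritt} now give an integer $N_0$ such that
$J_N\subset J_{N_0}$ for all $N$. For any $j_1,\ldots ,j_l\geq 1$ we have, in
every chart,
$$
(L_{j_1}\cdots L_{j_l}\delta_K)(y(t))
=\xi_{j_1}\cdots\xi_{j_l}\big(\delta_K(y(t))\big).
$$
By Lemma \ref{delta} the right side vanishes wherever $\mult_t\Theta\geq l+1$.
Consequently
$$
L_{j_1}\cdots L_{j_l}\delta_K\in J_{l+1}\subset J_{N_0},
$$
whatever the length $l\geq 0$ may be.

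Suppose that some chart contained a point $t$ with $\mult_t\Theta\geq N_0$. Then
the local equation of $\Theta$ would vanish at $t$, together with all of its
iterated derivatives along the $\xi_j$. As $\xi_1,\ldots ,\xi_n$ is a frame of
the tangent bundle, the equation would vanish to infinite order, hence
identically near $t$. This is impossible, so $S_{N_0}$ is empty.
\done

\begin{theorem}
\label{codim}
For each $p$ and $c$ there is a number $M(p,c)$ such that
$\mult_Z\Theta\leq M(p,c)$ for any logarithmic family of rank $p$ and any
irreducible analytic subset $Z\subset T$ of codimension $c$.
\end{theorem}
{\em Proof:}
Take the maximum of $M_K$ over the finitely many types allowed by Proposition
\ref{gaps}.
\done

Put $M(p)=M(p,1)$. In view of Theorem \ref{malgrange} and Lemmas \ref{poles}
and \ref{tau}, this completes the proof of Theorem A.

\medskip
{\em Remark:} The matrix defining $\delta$ has corank $h^0(E_t(-1))$ at $t$, so
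$\mult_t\Theta\geq\sum_{k_a>0}k_a$. Together with Theorem \ref{local}, this says
that in a given rank the multiplicity is bounded if and only if the type is
bounded.

\heading{Rank two, and examples}

We now prove Theorem B.

\begin{proposition}
\label{ranktwo}
In a logarithmic family of rank two, every component of $\Theta$ has
multiplicity one.
\end{proposition}
{\em Proof:}
By Proposition \ref{gaps} the component contains a point $t^0$ of type $(1,-1)$.
Take a chart around it. The matrix in the proof of Lemma \ref{delta} has rows
$(0,1)$ and $((y_1)_{21},(y_1)_{22})$, so $u=(y_1)_{21}$ is an equation for
$\Theta$. Formulas (\ref{bm}) and (\ref{Lj}) give
$$
(b_1)_{21}=-u,\qquad (b_{j+1})_{21}=-\xi_ju\quad (j\geq 1).
$$
If $u$ vanished to order two or more at $t^0$, all the $b_m$ would be upper
triangular there. The line spanned by $\Psi_1$ would then be preserved by the
connection along the fiber. On the other hand
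$$
\Psi_1=(z+O(z^2))\,\varepsilon_1+(u+O(z))\,\varepsilon_2 ,
$$
so $\Psi_1$ is a nonzero section of $E_{t^0}$ which vanishes at the origin. It
spans a subbundle of positive degree, contrary to Lemma \ref{invariant}.
\done

\subheading{A pole of order $p$}

Take $n=3$ and $p\geq 2$. Let $H$ be the diagonal matrix with entries
$0,1,\ldots ,p-1$, and put $x=(t_3-t_1)/(t_2-t_1)$. Choose a row vector $\ell$
and a column vector $w$ such that
$$
u(x):=\ell\,x^Hw=(x-2)^{p-1}.
$$
For $x\neq 2$ the matrix
$$
P=u(x)^{-1}\,(t_3-t_1)^H\,w\,\ell\,(t_2-t_1)^{-H}
$$
is a projector of rank one. Consider
$$
\Phi=\left(1-P+\frac{z-t_3}{z-t_2}\,P\right)(z-t_1)^H .
$$
At $z=t_2$ the determinant of $\Phi$ has a simple pole, and the residue of
$\Phi$ kills the constant hyperplane $\ker\ell$. At $z=t_3$ the determinant has
a simple zero, and $\Phi$ kills the constant vector $w$. It follows that near
each $z=t_i$ we have $\Phi=G_i\,(z-t_i)^{C_i}$, with $G_i$ holomorphic and
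invertible and $C_i$ constant. Here $C_1=H$, the matrix $-C_2$ is a projector
with kernel $\ker\ell$, and $C_3$ is a projector with image $\cc w$. At infinity
$\Phi=(1+O(z^{-1}))z^H$. By Liouville's theorem,
$$
d\Phi\cdot\Phi^{-1}=\sum_{i=1}^3B_i\,\frac{d(z-t_i)}{z-t_i},
$$
where $B_i$ is the value of $G_iC_iG_i^{-1}$ at $z=t_i$. The integrability of
this system is equation (\ref{schles}). We have
$$
B_1=\big(1+(x-1)P\big)\,H\,\big(1+(x^{-1}-1)P\big),\qquad
PHP=\frac{(p-1)x}{x-2}\,P .
$$
Since $P$ has a pole of order $p-1$ along $x=2$, the matrix $B_1$ has a pole of
order exactly $p$ there.

\subheading{A zero of order $(p^3-p)/6$}

Start from the preceding example in rank two. It has a pole, so $\Theta$ is not
empty, and $\tau$ has a simple zero by Proposition \ref{ranktwo}. Subtracting
scalars makes the $B_i$ traceless, and changes $\tau$ only by powers of the
$t_i-t_j$. Now apply the irreducible representation of ${\mathfrak{sl}}_2$ of
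dimension $p$. The result is again a solution of (\ref{schles}). The trace form
is multiplied by
$$
\frac12\sum_{a=0}^{p-1}(p-1-2a)^2=\frac{p^3-p}{6},
$$
so by (\ref{taudef}) the function $\tau$ is raised to this power. This finishes
the proof of Theorem B.

\heading{Curves of higher genus}

Because Theorem \ref{codim} holds for any number of poles and any monodromy, it
carries over to other curves. Let $S$ be a connected open subset of the
Teichm\"uller space of curves of genus $g$ with $n$ marked points, where
$2g-2+n>0$. Let $E$ be a bundle of rank $p$ on the universal curve over $S$,
with a flat connection having logarithmic poles along the marked sections.
Suppose that $E$ has degree $p(g-1)$ on the fibers $C_s$, and that
$H^0(C_s,E_s)=0$ for some $s$. The determinant of cohomology then defines a
{\em theta divisor} $\Theta\subset S$, supported where $H^0(C_s,E_s)\neq 0$.

\begin{theorem}
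\label{genus}
For any irreducible analytic subset $Z\subset S$ of codimension $c$, we have
$\mult_Z\Theta\leq M((2g+1)p,\,c)$. In particular the multiplicities of the
components of $\Theta$ are bounded in terms of $g$ and $p$.
\end{theorem}
{\em Proof:}
Take $s\in Z$. A line bundle of degree $2g+1$ on $C_s$ is very ample. A general
pencil of its sections gives a map $f:C_s\rightarrow\pp^1$ with only simple
ramification, such that the values of $f$ at the ramification points and at the
marked points are all finite and distinct. Let these values vary independently
in a small polydisc $U$. We obtain a family of coverings with marked points,
and so a holomorphic map $h:U\rightarrow S$. Since
$H^1(C_s,f^*T_{\pp^1})=0$, every infinitesimal deformation of the marked curve
lifts to a deformation of $f$. Thus, after shrinking $U$, the map $h$ is a
submersion.

Pull $E$ back to the family over $U$, take its direct image on $U\times\pp^1$,
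and tensor with $\Oo (\infty)$. This gives a bundle $\widetilde{E}$ of rank
$(2g+1)p$ with a flat connection. The connection is logarithmic. This is clear
at the images of the marked points and at infinity. At a ramification point,
with local coordinate $x=(z-t_i)^{1/2}$ and a flat frame $\varepsilon$ of $E$,
the local direct image has the frame $(\varepsilon ,x\varepsilon)$, and
$d\log x=\frac12\,d\log (z-t_i)$.

The cohomology of $\widetilde{E}(-1)$ along the fibers is that of $E$. So
$\widetilde{E}$ is a logarithmic family, and its divisor is $h^*\Theta$. A
submersion preserves multiplicities and codimensions, and we conclude by
applying Theorem \ref{codim} to a component of $h^{-1}(Z)$.
\done

{\em Questions:} What is the least possible value of $M(3)$? Is the least
possible value of $M(p)$ bounded by a polynomial in $p$? Is there a bound
depending only on $p$ for the isomonodromy equations with irregular
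singularities \cite{JMU}? Our proof does not cover that case, because the
deformations induced by the fields $v_j$ no longer account for all the times.

\end{document}
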